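\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{\vert{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}\vert}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Fm}{F_{\max}}
\newcommand{\eqr}[1]{Eq.~(\ref{#1})}
\newcommand{\secr}[1]{Sec.~\ref{#1}}
\newcommand{\apr}[1]{App.~\ref{#1}}

\begin{document}

\title{Ideal phonon counting in a cold Bose gas using arbitrarily weakly coupled impurities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
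An impurity in a double well can probe a Bose gas by absorbing and emitting phonons. It then gains information at a rate proportional to the square of its coupling $\kappa$. We show that this limitation disappears at long times. With ancilla-assisted control, a single impurity at any nonzero coupling attains the Fisher information rate of an ideal phonon counter, and no protocol does better. For thermometry this rate is $\pi k_B/6\hbar T$. The optimal detector measures dispersive shifts, and the probability that it absorbs or emits a phonon tends to zero. In one dimension, an uncontrolled impurity tuned to a node of the spectral density already reaches a fixed fraction of the optimum. There the best possible Fisher information scales with time as $\min\{\kappa^2t+\kappa^4t^2,t\}$. For $M$ impurities the optimal rate is multiplied by $M$ in two and three dimensions, in any arrangement, and by $\min\{M,2\}$ in one dimension. We derive these results from the spin-boson Hamiltonian with controlled errors, without Born, Markov or rotating wave approximations.
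\end{abstract}

\maketitle

\section{Introduction}

Impurity atoms are among the gentlest probes of an ultracold gas. They can be placed at a chosen point and read out while the gas stays in its trap. This has made them a leading candidate for thermometry at the lowest temperatures, in theory~\cite{Hangleiter,Mehboudi,Mitchison} and in experiment~\cite{Bouton,Fess}. Gentleness seems to come at a price, however, since a probe that is coupled more weakly should learn more slowly.

The detector of Hangleiter \emph{et al.}~\cite{Hangleiter} illustrates this. It is an atom in a double well that exchanges phonons with a condensate at its tunneling frequency, so that its populations reveal the occupation of the resonant modes. All of the information comes from real transitions, whose rates are of second order in the impurity-boson coupling $\kappa$. The same work proposed arrays of detectors to collect information faster, and left open how well a one-dimensional array can perform.

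The closest general result is due to Sekatski and Perarnau-Llobet~\cite{Sekatski}. For a probe that obeys a weak-coupling master equation, they bounded the Fisher information under arbitrary control by a constant times $\kappa^2t$. They also showed that the thermal Lamb shift is useful at low temperatures. Their bound holds when every transition with a temperature-dependent shift has a nonzero rate, and they asked whether some reservoir might allow growth as $t^2$ instead. Later work has found gains from strong coupling and bath memory~\cite{Ravell,Winczewski}. At weak coupling, Naseem \emph{et al.}~\cite{Naseem} recently obtained about five times the best Markovian rate from short interrogations, but this rate is still of order $\kappa^2$.

Here we determine the exact long-time optimum for the model of Ref.~\cite{Hangleiter} and find that it does not depend on $\kappa$ at all. The largest Fisher information $\Fm$ on the temperature that one impurity can collect obeys
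\begin{equation}\label{eq:intro}
\lim_{t\to\infty}\frac{\Fm(t)}{t}=\frac{\pi k_B}{6\hbar T}\qquad\text{for every }\kappa\neq0 .
\end{equation}
This exceeds the golden-rule rate by a factor of order $\kappa^{-2}$. The right-hand side is the rate of an ideal counter that intercepts one channel of thermal radiation~\cite{Nair,Jarzyna}. It equals the quantum of thermal conductance~\cite{Pendry} divided by $k_BT^2$. It is natural that an impurity cannot exceed this rate. Our main point is that a two-level impurity, almost transparent to phonons, can attain it.

The physical ingredients are familiar. Thermometry by the ac Stark shift of a single mode was proposed in Ref.~\cite{Higgins}. Dephasing by number fluctuations is well understood~\cite{Clerk} and has been used for radiometry~\cite{Wang}. An emitter with two coupling points has frequencies at which it does not decay~\cite{Hangleiter,Kockum}. We show that at such frequencies the signal and the noise scale with $\kappa$ in a way that cancels, and that the remaining losses can be removed by control.

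We define the model and state the general result in \secr{sec:model}. In \secr{sec:evolution} we give the evolution of a detector without resonant transitions. In \secr{sec:application} we use it for thermometry and selective probing, and in \secr{sec:parallel} we treat arrays. We conclude in \secr{sec:conclusion}. The proofs are in the appendices.

\section{Model}
\label{sec:model}

\subsection{Impurities and phonons}

We take the Hamiltonian of Ref.~\cite{Hangleiter} as our starting point and set $\hbar=k_B=1$. There are $M$ impurities centered at distinct points $\xx_i$ of a homogeneous gas in $D=1,2$ or $3$ dimensions. Each occupies two wells of width $\sigma$ at $\xx_i\pm\LL$, and $\sigma_x^{(i)}$ records which well it is in. The Hamiltonian is
\begin{equation}\label{eq:H}
H=H_c(t)+H_b+\sum_{i=1}^M\sigma_x^{(i)}B_i ,
\end{equation}
where $H_b=\sum_\qq\omega_qb_\qq^\dagger b_\qq$ and
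\begin{equation*}
B_i=\kappa\sum_\qq\sqrt{\frac{n_0e_q}{\mathcal V\omega_q}}\sin(\qq\cdot\LL)\,\ee^{-\sigma^2q^2/4}
\big({-\ii}\ee^{\ii\qq\cdot\xx_i}b_\qq^\dagger+\mathrm{h.c.}\big).
\end{equation*}
Here $e_q=q^2/2m_b$ and $\omega_q=\sqrt{e_q(e_q+2gn_0)}$. The bosons have mass $m_b$, density $n_0$ and interaction strength $g$. We take $\kappa>0$ and let the volume $\mathcal V$ be infinite. Without control, $H_c=J\sum_i\sigma_z^{(i)}$ describes tunneling.

The Hamiltonian of Ref.~\cite{Hangleiter} also contains a term linear in the phonons that acts trivially on the qubits. In the interaction picture it adds a known real function of time to each $B_i$. This function vanishes by parity for $M=1$, and otherwise we absorb it in $H_c$.

The gas starts in a stationary Gaussian state, uncorrelated with the impurities, with occupations and number variances
\begin{equation*}
n(\omega)=\frac1{\ee^{\omega/T_\theta(\omega)}-1},\qquad v(\omega)=n(n+1).
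\end{equation*}
The parameter $\theta$ is to be estimated. We assume that $T_\theta(\omega)>0$ is smooth, and independent of $\omega$ outside a fixed compact subinterval of $(0,\infty)$. Thermometry is the case $T_\theta(\omega)=\theta$. In selective probing, $\theta$ changes only the occupation of a targeted band.

The gas enters through the matrix of spectral densities $\Jc(\omega)=\kappa^2j(\omega)\Kc(q)$, where $q=q(\omega)$ and
\begin{equation}\label{eq:J}
\begin{split}
j(\omega)&=\frac{n_0e_qq^{D-1}}{(2\pi)^D\omega}\frac{\dd q}{\dd\omega}\,\ee^{-\sigma^2q^2/2},\\
\Kc_{ik}(q)&=\int\dd\Omega_D\sin^2(\qq\cdot\LL)\,\ee^{\ii\qq\cdot(\xx_i-\xx_k)} .
\end{split}
\end{equation}
The integral runs over the directions of $\qq$. The matrix $\Jc$ is real, symmetric and positive semidefinite. The free correlation functions are
\begin{equation*}
C_{ik}(\tau)=\av{B_i(\tau)B_k}=\int_{-\infty}^\infty\dd\omega\,S_{ik}(\omega)\ee^{-\ii\omega\tau},
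\end{equation*}
with $S(\omega)=(n+1)\Jc$ and $S(-\omega)=n\Jc$ for $\omega>0$. By \eqr{eq:J}, $S$ is $|\omega|^{D+1}$ times a smooth function that decays exponentially, together with its derivatives. It thus has three integrable derivatives, so $C(\tau)=O(|\tau|^{-3})$. The same holds for the $\theta$ derivatives of $C$. Frequency integrals without limits run over $(0,\infty)$.

\subsection{The optimal precision}

A protocol consists of a finite-dimensional ancilla, an initial state of impurities and ancilla, and a control $H_c(t)$ on both, which may include instantaneous pulses. This is the control model of Ref.~\cite{Sekatski}. It includes intermediate measurements and feedback, since these can be deferred to the end.

Let $F(t)$ be the quantum Fisher information on $\theta$ of the final state of impurities and ancilla. It sets the variance $1/NF$ that is attainable from a large number $N$ of runs~\cite{Braunstein}, and it satisfies
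\begin{equation}\label{eq:errorprop}
F\geq(\partial_\theta\av Y)^2/\av{Y^2}
\end{equation}
for every observable $Y$. As usual in local estimation, the protocol may be tuned to the working point $\theta_0$. We write $\Fm(t)$ for the supremum of $F(t)$ over protocols.

Our main result is that, for every $\kappa>0$,
\begin{equation}\label{eq:main}
\lim_{t\to\infty}\frac{\Fm(t)}t=r\,\Rc,\qquad
\Rc=\int\frac{\dd\omega}{2\pi}\frac{(\partial_\theta n)^2}{n(n+1)} .
\end{equation}
Here $r$ is the rank of $\Jc(\omega)$, which is the same for almost all $\omega$ (\secr{sec:parallel}) and equals one for a single impurity. For thermometry $\partial_Tn=\omega v/T^2$. The integrals
\begin{equation}\label{eq:moments}
\int\dd\omega\,\omega^kv=k!\,\zeta(k)\,T^{k+1}\qquad(k\geq2)
\end{equation}
then give $\Rc=\pi/6T$, which is \eqr{eq:intro}.

\section{Evolution of the detector}
\label{sec:evolution}

We call a frequency $\Delta\neq0$ \emph{dark} if $\Jc(|\Delta|)=0$. Since $\Jc$ is smooth and nonnegative, such a zero is at least double. A transition at a dark frequency has no golden-rule rate, but it is still shifted by the phonons at all other frequencies.

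To cover both the bare impurity and the controlled detector, consider a finite system with Hamiltonian
\begin{equation}\label{eq:Hprobe}
H=H_P+H_b+V,\qquad V=\sum_iA_iB_i ,
\end{equation}
where $H_P$ is constant and the $A_i$ are real symmetric in its eigenbasis. The effective coupling is $\epsilon=\kappa\max_i\|A_i\|$. We call an eigenstate $\ket a$ of $H_P$ a \emph{pointer level} if
\begin{equation}\label{eq:pointer}
A_i\ket a=\sum_m\alpha_{mi}\ket m,\qquad A_i\ket m=\alpha_{mi}\ket a ,
\end{equation}
where its \emph{partners} $\ket m$ are eigenstates whose transition frequencies $\Delta_m=E_m-E_a$ are all dark. Its response to the gas is described by the $M\times M$ matrix
\begin{equation}\label{eq:filter}
h_a(\omega)=-\sum_m\frac{2\Delta_m}{\Delta_m^2-\omega^2}\,\alpha_m\alpha_m^{\mathsf T},
\end{equation}
which we call its filter.

In Apps.~\ref{app:wick} and \ref{app:dark} we prove that for any two pointer levels, which may coincide, the exact reduced state obeys
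\begin{equation}\label{eq:rho}
\rho_{aa'}(t)=\rho_{aa'}(0)\,\ee^{-\ii(\tilde E_a-\tilde E_{a'})t-\Gamma_{aa'}t}+O(\delta)
\end{equation}
as $\epsilon\to0$, with $\delta=\epsilon^2+\epsilon^6t$. The energies $\tilde E_a$ are real, and
\begin{align}
\partial_\theta\tilde E_a&=\int\dd\omega\,\partial_\theta n\;\tr(\Jc h_a)+O(\epsilon^4),\label{eq:shift}\\
\Gamma_{aa'}&=\pi\int\dd\omega\,v\;\tr\big\{[\Jc(h_a-h_{a'})]^2\big\}.\label{eq:Gamma}
\end{align}
For small $\delta$, the $\theta$ derivative of the error in \eqr{eq:rho} is
\begin{equation}\label{eq:derror}
O\big[(1+\epsilon^2t)\sqrt\delta\,\big].
\end{equation}
The implied constants are independent of $\kappa$, the $\alpha_m$ and $t$. The result therefore holds well beyond the dephasing time $t\sim\epsilon^{-4}$.

These formulas have a simple meaning for $M=1$. Each passing phonon of frequency $\omega$ advances the relative phase of the two levels by $2\pi\Jc(h_a-h_{a'})$. Phonons pass at the mean rate $n\,\dd\omega/2\pi$, which gives the shift. Their number fluctuates with variance $v\,\dd\omega/2\pi$ per unit time, which gives the dephasing. The only noise is thus the shot noise of the phonons being counted. The squared signal and the noise are both of order $\epsilon^4$, so the coupling drops out of their ratio.

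\section{Application}
\label{sec:application}

We first show that a bare impurity in one dimension reaches a rate independent of $\kappa$. We then use control to reach the full rate in any dimension, and finally show that neither this rate nor the time scale $\kappa^{-4}$ can be improved.

\subsection{Thermometry without control}
\label{sec:ramsey}

For one impurity in one dimension $\Jc\propto\sin^2qL$. The splitting $\Omega=2J$ is therefore dark whenever $q(\Omega)L$ is a multiple of $\pi$. The master equation of Ref.~\cite{Hangleiter} predicts that the impurity learns nothing at these nodes. In fact its two eigenstates are pointer levels, each the partner of the other, with
\begin{equation*}
h\equiv h_1-h_0=\frac{4\Omega}{\Omega^2-\omega^2}.
\end{equation*}

The protocol is to place the atom in one well, wait, and observe which well it occupies. By \eqr{eq:rho},
\begin{equation*}
\av{\sigma_x}=\ee^{-\Gamma t}\cos[(\tilde E_1-\tilde E_0)t]+O(\kappa^2+\kappa^6t),
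\end{equation*}
with $\Gamma=\pi\int\dd\omega\,v\Jc^2h^2$. We adjust $t$ by less than one period so that the cosine vanishes at $\theta_0$. Let $\mu=\int\dd\omega\,\Jc h\,\partial_\theta n$ and suppose $\mu\neq0$. Equations (\ref{eq:shift}) and (\ref{eq:derror}) give the Fisher information of the outcome as
\begin{equation}\label{eq:ramsey}
F_{\rm well}(t)=\mu^2t^2\ee^{-2\Gamma t}\,[1+O(\kappa)],
\end{equation}
uniformly for $c\kappa^{-2}\leq t\leq c'\kappa^{-4}$ with any fixed $c,c'>0$. Since $\mu\propto\kappa^2$ and $\Gamma\propto\kappa^4$, the information grows as $t^2$ over a window that becomes arbitrarily wide at weak coupling. The one-dimensional gas is thus a reservoir of the kind asked for in Ref.~\cite{Sekatski}.

The best rate is obtained at $t=1/2\Gamma$, where
\begin{equation}\label{eq:eta}
\lim_{\kappa\to0}\frac{F_{\rm well}}t=\frac\eta\ee\,\Rc,\qquad
\eta=\frac{\big(\int\Jc h\,\partial_\theta n\big)^2}{\int v\Jc^2h^2\,\int(\partial_\theta n)^2/v}.
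\end{equation}
The efficiency $\eta\leq1$ is independent of $\kappa$. For thermometry at low temperature only the behavior $\Jc h\propto\omega^3$ at small $\omega$ matters, and \eqr{eq:moments} gives
\begin{equation*}
\lim_{T\to0}\eta=\frac{(4\pi^4/15)^2}{(16\pi^6/21)(\pi^2/3)}=\frac7{25}.
\end{equation*}
In this limit $N$ runs give $\Delta T/T\approx4.3/\sqrt{NTt}$, whatever the parameters of the trap and the gas. The ultimate value from \eqr{eq:intro} is $1.4/\sqrt{NTt}$.

The measurement is also non-destructive in a quantitative sense. Energy conservation limits the heat given to the gas to $|J\Delta\av{\sigma_z}|+|\av{\sigma_xB}|$. The first term is $O(\kappa^2)$ by \eqr{eq:rho} with $a=a'$, and so is the second by \apr{app:wick}. The qubit-independent term omitted from \eqr{eq:H} adds a bounded energy of the same order. One run therefore yields information of order $\kappa^{-4}$ for heat of order $\kappa^2$. By comparison, an equilibrated qubit yields at most $T^2F\approx0.44$~\cite{Correa}.

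\subsection{Selective probing at the ideal rate}
\label{sec:optimal}

Two factors separate \eqr{eq:eta} from the ideal rate. The factor $\eta$ arises because the phonons are counted with the weight $\Jc h$, whereas the best weight is $\partial_\theta n/v$. The factor $1/\ee$ is the usual cost of reading a diffusing phase with one qubit~\cite{Huelga}. We now remove both, for any $D$, $M$ and $\kappa$. The details are in \apr{app:synthesis}.

\paragraph{Shaping the filter.}
Fast pulses transfer the coupling from the impurities to the ancilla. They realize \eqr{eq:Hprobe} for any $H_P$ and any $\|A_i\|\leq1/M$. We place the partners at frequencies of order $\Lambda=\ln^2t$, far above the cutoff of $\Jc$, where they are dark up to an error smaller than any power of $t$. A partner above the pointer level and a partner below it contribute to \eqr{eq:filter} with opposite signs. By combining them we can make the filter approach a multiple of any prescribed polynomial $P(\omega^2)$ with real symmetric matrix coefficients. The necessary cancellations weaken the signal, but they weaken the noise equally.

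\paragraph{Reading the phase.}
We use $d$ pointer levels $p=1,\dots,d$, with filters close to $\lambda pP$, and prepare their uniform superposition. Define
\begin{equation*}
\mu_P=\int\dd\omega\,\partial_\theta n\,\tr(\Jc P),\quad
\Sigma_P=2\pi\!\int\dd\omega\,v\,\tr[(\Jc P)^2].
\end{equation*}
We choose $\lambda$ so that the phase variance $u=\lambda^2\Sigma_Pt$ between neighboring levels has a fixed value. Measuring the sine of this phase gives
\begin{equation}\label{eq:lower}
\liminf_{t\to\infty}\frac{\Fm}t\geq\frac{\mu_P^2}{\Sigma_P}\,
\frac{2u\,(1-1/d)^2\,\ee^{-u}}{1-1/d-(1-2/d)\,\ee^{-2u}} .
\end{equation}
For $d=2$ the last factor is $u\ee^{-u}\leq1/\ee$, as before. For $d\to\infty$ it tends to $u/\sinh u$, which approaches one for small $u$. Moreover, polynomials can approximate the best weight, so that
\begin{equation}\label{eq:dense}
\sup_P\mu_P^2/\Sigma_P=r\Rc .
\end{equation}
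This proves that the rate in \eqr{eq:main} is attained. The population of the partner levels tends to zero throughout the run.

The construction keeps the selectivity of the resonant detector. Suppose that $\theta$ is the occupation of a narrow band of width $\Delta\omega$. Then \eqr{eq:main} corresponds to a variance of about $2\pi n(n+1)/(t\Delta\omega)$ per run. This is what one would obtain by counting every phonon in $t\Delta\omega/2\pi$ modes of the band.

\subsection{Limits on all protocols}
\label{sec:limits}

In \apr{app:upper} we derive two bounds that hold for all protocols. The first is
\begin{equation}\label{eq:upper1}
\Fm(t)\leq r\Rc\,t+o(t),
\end{equation}
uniformly for bounded $\kappa$. It completes the proof of \eqr{eq:main}. The second, for one impurity and any $t$, is
\begin{equation}\label{eq:upper2}
\Fm(t)\leq2\pi t\sup_\omega\frac{\Jc(\partial_\theta n)^2}n+16\,\|\partial_\theta C\|_1^2\,t^2,
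\end{equation}
where $\|\partial_\theta C\|_1=\int_{-\infty}^\infty|\partial_\theta C|\,\dd\tau$. Its first term is the Markovian bound of Ref.~\cite{Sekatski} without Lamb shift, optimized over the splitting. Its second term is of order $\kappa^4t^2$.

Equation (\ref{eq:upper2}) shows that a large gain over the golden-rule rate requires $t\gg\kappa^{-2}$, and that a fixed fraction of $\Rc$ requires $t\gtrsim\kappa^{-4}$. The bare impurity of \secr{sec:ramsey} meets both time scales. For thermometry with one impurity in one dimension, we thus know the optimum up to constants in all three regimes:
\begin{equation}\label{eq:scaling}
c_1\leq\frac{\Fm(t)}{\min\{\kappa^2t+\kappa^4t^2,\;t\}}\leq c_2
\end{equation}
for all $\kappa\leq\kappa_0$ and $t\geq t_0$ (\apr{app:scaling}). The positive constants $c_1,c_2,\kappa_0,t_0$ depend only on $T$, the gas and the trap.

\section{Parallel measurements}
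\label{sec:parallel}

Impurities in the same gas become correlated through the phonons. In Ref.~\cite{Hangleiter} this was avoided by placing them far apart on a line perpendicular to $\LL$, which is impossible in one dimension. Equation (\ref{eq:main}) includes all such correlations, and it remains only to find the rank of $\Kc(q)$.

For $D\geq2$, suppose that $\Kc(q)c=0$ for a real vector $c$ and some $q>0$. Then $\sum_kc_k\ee^{\ii\qq\cdot\xx_k}$ vanishes on the whole sphere $|\qq|=q$. Choose orthonormal vectors $\mathbf e_1,\mathbf e_2$ such that the numbers $\mathbf e_2\cdot\xx_k$ are distinct. Set $\qq=q(\mathbf e_1\cos\varphi+\mathbf e_2\sin\varphi)$ and continue analytically to $\varphi=-\ii s$. The $k$th term has modulus $|c_k|\exp(q\,\mathbf e_2\cdot\xx_k\sinh s)$. These grow at different rates as $s\to\infty$, so $c=0$.

For $D=1$ we have $\Kc=\gamma^{\mathsf T}\gamma$, where the $2\times M$ matrix $\gamma$ has columns
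\begin{equation}\label{eq:gamma1D}
\gamma_k=\sqrt2\,\sin(qL)\,(\cos qx_k,\ \sin qx_k)^{\mathsf T}.
\end{equation}
Any two columns are independent except at isolated $q$. Hence
\begin{equation}\label{eq:rank}
r=\begin{cases}M,&D=2,3,\\ \min\{M,2\},&D=1.\end{cases}
\end{equation}

In two and three dimensions every jointly controlled array is therefore worth $M$ ideal counters. Its geometry affects only how long it takes to reach this rate. In one dimension two impurities suffice to count both the right-moving and the left-moving phonons. No finite array can then exceed the long-time rate $\pi/3T$. In particular, collective enhancements of the kind found in Refs.~\cite{Sekatski,Planella} cannot raise the rate beyond this value.

\section{Conclusion}
\label{sec:conclusion}

A weakly coupled impurity can learn the occupations of the phonon modes at the same asymptotic rate as an ideal counter, without absorbing the phonons. The coupling sets the time needed to reach that rate. The price of a gentle probe is therefore coherence time.

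This price is substantial. At $1$~nK the thermal time $\hbar/k_BT$ is about $8$~ms, which is comparable to the coherence times quoted in Ref.~\cite{Hangleiter}, while our limit requires many thermal times. Our results concern the Hamiltonian (\ref{eq:H}), which assumes two-level impurities and an infinite gas of noninteracting phonons. The protocols need a calibrated spectral density, and the optimal one also needs ideal fast control. We have not optimized how quickly it converges. Finding the best precision for a finite coherence time and a limited pulse rate is a natural next step.

\appendix

\section{Field averages in the exact state}
\label{app:wick}

Here we estimate averages of phonon fields under \eqr{eq:Hprobe}, uniformly in time. The method is the one used to bound the errors of master equations in Refs.~\cite{Nathan,Agerskov}.

We work in the interaction picture and define the vertices $\Ac_i^+(s)X=-\ii A_i(s)X$ and $\Ac_i^-(s)X=\ii XA_i(s)$. By Wick's theorem, the Dyson series of the reduced state is a sum over pairings of vertices. The terms with $k$ pairs have total trace norm at most $(\mathrm{const}\,\epsilon^2t)^k/k!$. The series and its $\theta$ derivatives thus converge absolutely for all $t$, which justifies the termwise operations below.

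Let $[\Ac(s_1)\cdots\Ac(s_\ell)]_t$ be the result of evolving the total state exactly up to time $t$, inserting these vertices at their times, and tracing out the gas. Since the evolution between insertions is unitary, its trace norm is at most $(\max_i\|A_i\|)^\ell$ for all $t$.

Let $\phi_1,\dots,\phi_\ell$ be linear in the phonon operators, with contractions $c_{ki}^+(\tau)=\av{\phi_k(\tau)B_i}$ and $c_{ki}^-(\tau)=\av{B_i\phi_k(\tau)}$. Assume that
\begin{equation}\label{eq:decay}
|c^\pm_{ki}(\tau)|\max_{i'}\|A_{i'}\|=O\big[\epsilon^2(1+|\tau|)^{-3}\big].
\end{equation}
Colons denote a product with all self-contractions in the initial state removed. Each field in such a product must pair with a vertex of the Dyson series, and the other vertices sum to the exact evolution. Therefore
\begin{multline}\label{eq:wick}
\tr_b\{\wick{\phi_1(t)\cdots\phi_\ell(t)}\,\rho_{\rm tot}(t)\}
=\sum_{\{i_k,\nu_k\}}\int_{[0,t]^\ell}\dd^\ell s\\
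\times\prod_kc^{\nu_k}_{ki_k}(t-s_k)\,
[\Ac^{\nu_1}_{i_1}(s_1)\cdots\Ac^{\nu_\ell}_{i_\ell}(s_\ell)]_t .
\end{multline}
This is $O(\epsilon^{2\ell})$ uniformly in $t$. The identity also holds when further vertices have been inserted in $\rho_{\rm tot}$. For $\ell=1$ it shows that $\av V$ and $\dd\rho/\dd t$ are $O(\epsilon^2)$.

Next we simplify the bracket. Let $s_0=\min_ks_k$. For $s_0\leq s\leq t$, define $X(s)$ by evolving exactly up to $s$ with the insertions earlier than $s$, tracing out the gas, and then applying the remaining vertices in time order. This function is continuous, and $X(t)$ is the bracket. Its derivative contains one extra vertex and one field $B_i(s)$, so it is $O(\epsilon^2)(\max_i\|A_i\|)^\ell$ by \eqr{eq:wick}. Also $\rho(s_0)=\rho(t)+O[\epsilon^2(t-s_0)]$. Hence
\begin{multline*}
[\Ac(s_1)\cdots\Ac(s_\ell)]_t=\mathcal T\{\Ac(s_1)\cdots\Ac(s_\ell)\}\rho(t)\\
+O[\epsilon^2(t-s_0)]\,(\max_i\|A_i\|)^\ell ,
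\end{multline*}
where $\mathcal T$ orders in time. By \eqr{eq:decay}, the error contributes $O(\epsilon^{2\ell+2})$ to \eqr{eq:wick}. Extending the integrals to $-\infty$ costs a further $O[\epsilon^{2\ell}(1+t)^{-2}]$.

Returning to the Schr\"odinger picture, we have shown that for a bounded probe operator $X$
\begin{multline}\label{eq:rule}
\av{X\wick{\phi_1\cdots\phi_\ell}}_t=\tr\big\{\rho(t)\av{W^\dagger X\wick{\phi_1\cdots\phi_\ell}W}'\big\}\\
+O\big[\epsilon^{2\ell+2}+\epsilon^{2\ell}(1+t)^{-2}\big].
\end{multline}
Here $\av\cdot_t$ is the exact average, and $W=\mathcal T\exp[-\ii\int_{-\infty}^0V(s)\,\dd s]$ is a formal series. The prime denotes the free Gaussian average, restricted to terms in which every field of $W$ and $W^\dagger$ is paired with one of the $\phi_k$. There are finitely many such terms, and each converges absolutely.

Finally, $\theta$ enters the Dyson series only through the contractions. Thus $\partial_\theta\rho(t)$ is a double time integral of $\partial_\theta C$ against brackets with two insertions. Differentiating once more gives
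\begin{equation}\label{eq:second}
\|\partial_\theta^2\rho(t)\|_1=O\big[(1+\epsilon^2t)^2\big].
\end{equation}

\section{Evolution at dark frequencies}
\label{app:dark}

\subsection{Dressed pointer levels}

For each partner $m$ of $a$, write $B_m=\sum_i\alpha_{mi}B_i$ and decompose its free evolution as $B_m(\tau)=\int_{-\infty}^\infty\dd\omega\,\ee^{-\ii\omega\tau}B_m[\omega]$. Define
\begin{equation*}
R_m=-\int_{-\infty}^\infty\dd\omega\,\frac{B_m[\omega]}{\Delta_m-\omega},\qquad Q_a=\sum_mB_mR_m .
\end{equation*}
Since $S$ is smooth with a double zero at $\pm\Delta_m$, the functions $S(\omega)/(\Delta_m\pm\omega)$ have three integrable derivatives. The fields $B_m$, $R_m$ and $R_m^\dagger$ therefore satisfy \eqr{eq:decay}. A contraction of two $R$ fields has an integrable spectrum, so it is $O(\epsilon^2)$ and vanishes at large time differences.

We dress the level to first order, in the manner of Ref.~\cite{SW}, by setting $\Dc_a=\ket a+\sum_m\ket mR_m$. The relation
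\begin{equation}\label{eq:Rm}
\Delta_mR_m+[H_b,R_m]=-B_m
\end{equation}
and \eqr{eq:pointer} give the exact identity
\begin{equation*}
H\Dc_a=\Dc_a(E_a+H_b)+\ket aQ_a .
\end{equation*}
Let $y(t)=\av{\Dc_{a'}\Dc_a^\dagger}_t$. By \eqr{eq:wick}, $y=\rho_{aa'}+O(\epsilon^2)$ at all times. The free average $s_a=\av{Q_a}$ is real, as shown below. Substituting $\bra a=\Dc_a^\dagger-\sum_mR_m^\dagger\bra m$ in the terms proportional to $s_a$, and likewise for $a'$, we obtain
\begin{multline}\label{eq:ydot}
\dot y=-\ii(E_a+s_a-E_{a'}-s_{a'})\,y\\
-\ii\av{\Dc_{a'}Z_a}_t+\ii\av{\Dc_aZ_{a'}}_t^* ,
\end{multline}
where
\begin{equation*}
Z_a=\wick{Q_a^\dagger}\bra a-s_a\sum_mR_m^\dagger\bra m .
\end{equation*}

\subsection{The fourth-order terms}

We expand $\Dc_{a'}Z_a$ in Wick-ordered products and apply \eqr{eq:rule}. Each contraction costs a factor $\epsilon^2$, and so does $s_a$. The leading terms are of order $\epsilon^4$. They are exactly those in which every field of $W$, $W^\dagger$ and $\Dc_{a'}$ is paired with a field of $Z_a$. If the field of $\Dc_{a'}$ is instead paired with a vertex, the term is $O(\epsilon^6)$.

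Inside these contractions we may use
\begin{align*}
-\ii\int_0^\infty\dd\tau\,\ee^{-\ii\Delta_m\tau}B_m(-\tau)&=R_m,\\
-\ii\int_0^\infty\dd\tau\,\ee^{\ii\Delta_m\tau}B_m(-\tau)&=-R_m^\dagger .
\end{align*}
The usual delta-function terms are absent, because the spectrum of each contraction of $B_m$ with a field of $Z_a$ still vanishes at every dark frequency. Labeling terms by their number of fields, we find from \eqr{eq:pointer}
\begin{gather*}
\bra mW^{(1)}=R_m\bra a,\qquad \bra aW^{(1)}=-\sum_mR_m^\dagger\bra m,\\
\bra aW^{(2)}=-\ii\int_0^\infty\dd\tau\,Q_a(-\tau)\bra a .
\end{gather*}
Equation (\ref{eq:Rm}) shows that the free time derivative of $\sum_mR_m^\dagger R_m$ is $\ii(Q_a-Q_a^\dagger)$. Integrating this over negative times, we get
\begin{equation*}
(\Dc_a^\dagger W)^{(1)}=0,\quad
(\Dc_a^\dagger W)^{(2)}=-\ii\int_0^\infty\dd\tau\,Q_a^\dagger(-\tau)\bra a .
\end{equation*}
The same formulas hold for $a'$.

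Now consider $(\Dc_{a'}^\dagger W)^\dagger Z_aW$. All terms with exactly one field to the left of $Z_a$ vanish. Three terms remain: both fields of $\wick{Q_a^\dagger}$ pair to the left, both pair to the right, or $R_m^\dagger$ pairs to the right. Each is proportional to $\ket{a'}\bra a$. With $\delta Q_a=Q_a-s_a$, the result is
\begin{multline}\label{eq:DZ}
-\ii\av{\Dc_{a'}Z_a}_t=\rho_{aa'}\Big[\int_0^\infty\!\dd\tau\,\av{\delta Q_{a'}(-\tau)\delta Q_a^\dagger}-w_a\Big]\\
+O\big[\epsilon^6+\epsilon^4(1+t)^{-2}\big],
\end{multline}
where
\begin{equation*}
w_a=\int_0^\infty\dd\tau\,\av{\delta Q_a^\dagger\,\delta Q_a(-\tau)}-\ii s_a\sum_m\av{R_m^\dagger R_m}.
\end{equation*}
We insert \eqr{eq:DZ} and its counterpart in \eqr{eq:ydot} and replace $\rho_{aa'}$ by $y$, at a cost $O(\epsilon^6)$. This gives
\begin{gather}
\dot y=zy+O\big[\epsilon^6+\epsilon^4(1+t)^{-2}\big],\label{eq:ode}\\
z=-\ii(E_a+s_a-E_{a'}-s_{a'})+\Sigma_{aa'}-w_a-w_{a'}^*,\nonumber
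\end{gather}
with $\Sigma_{aa'}=\int_{-\infty}^\infty\dd\tau\,\av{\delta Q_{a'}(\tau)\delta Q_a^\dagger}$.

\subsection{Shifts and rates}

Let $\chi_a(\omega)=-\sum_m\alpha_m\alpha_m^{\mathsf T}/(\Delta_m-\omega)$, so that $h_a(\omega)=\chi_a(\omega)+\chi_a(-\omega)$. One contraction gives the real number
\begin{equation*}
s_a=\int\dd\omega\,\tr\{\Jc\,[\chi_a(-\omega)+nh_a]\}.
\end{equation*}
In $\Sigma_{aa'}$ the time integral forces the two fields of each $Q$ to have opposite frequencies. The two Wick pairings then give
\begin{align*}
\Sigma_{aa'}&=2\pi\!\int_{-\infty}^\infty\!\dd\omega\,v\,\tr\{[\chi_{a'}(\omega)+\chi_{a'}(-\omega)]\Jc\chi_a(\omega)\Jc\}\\
&=2\pi\int\dd\omega\,v\,\tr(h_{a'}\Jc h_a\Jc),
\end{align*}
with $v$ and $\Jc$ evaluated at $|\omega|$. The same calculation with the two factors interchanged gives $2\,\mathrm{Re}\,w_a=\Sigma_{aa}$. Hence $z=-\ii(\tilde E_a-\tilde E_{a'})-\Gamma_{aa'}$, where
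\begin{equation*}
\tilde E_a=E_a+s_a+\mathrm{Im}\,w_a,\quad
\Gamma_{aa'}=\tfrac12(\Sigma_{aa}+\Sigma_{a'a'})-\Sigma_{aa'} .
\end{equation*}
Since $w_a$ and its $\theta$ derivatives are $O(\epsilon^4)$, these yield Eqs.~(\ref{eq:shift}) and (\ref{eq:Gamma}). As $\Gamma_{aa'}\geq0$, integrating \eqr{eq:ode} gives $y(t)=\ee^{zt}y(0)+O(\epsilon^4+\epsilon^6t)$, which proves \eqr{eq:rho}.

All estimates are uniform for $\theta$ near $\theta_0$. Let $f(\theta)=O(\delta)$ be the error in \eqr{eq:rho}. By \eqr{eq:second}, and because $\partial_\theta z$ and $\partial_\theta^2z$ are $O(\epsilon^2)$, we have $f''=O[(1+\epsilon^2t)^2]$. Taylor's formula gives
\begin{equation*}
|f'|\leq\frac2\beta\sup|f|+\frac\beta2\sup|f''|
\end{equation*}
for any small step $\beta$. The choice $\beta=\sqrt\delta/(1+\epsilon^2t)$ proves \eqr{eq:derror}.

\section{Construction of the optimal protocol}
\label{app:synthesis}

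\subsection{Transferring the coupling}

We use standard pulse averaging~\cite{Viola}. Let $A_i$ be Hermitian ancilla operators with $\|A_i\|\leq1/M$. Divide a short cycle into $2M$ equal slots labeled $(i,\pm)$. In each slot, pulses take us to a frame in which
\begin{equation*}
\sigma_x^{(i)}\to MA_i\,\sigma_x^{(i)}\pm\sqrt{1-M^2A_i^2}\;\sigma_y^{(i)}
\end{equation*}
and $\sigma_x^{(k)}\to\pm\sigma_x^{(k)}$ for $k\neq i$. This is a rotation of qubit $i$ about $z$ by the ancilla-dependent angle $\pm\arccos(MA_i)$, together with rotations of the other qubits by $0$ or $\pi$. We choose $H_c$ so that it equals $H_P$ in this frame.

The cycle average of the interaction is $\sum_i\sigma_x^{(i)}A_iB_i$. If every qubit starts with $\sigma_x^{(i)}=1$, the averaged Hamiltonian is \eqr{eq:Hprobe}. Now let the cycle time tend to zero at fixed $t$. Each term of the Dyson series converges to its averaged form by the Riemann-Lebesgue lemma, and the series is dominated as in \apr{app:wick}. So $\rho$ and $\partial_\theta\rho$ converge. Any value of the right-hand side of \eqr{eq:errorprop} obtained with \eqr{eq:Hprobe} is therefore a lower bound on $\Fm(t)$.

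\subsection{Polynomial filters}

Fix $d\geq2$, $u>0$ and a polynomial $P$ of degree $k$ with $\mu_P\neq0$. Set $\lambda=\sqrt{u/\Sigma_Pt}$, $\Lambda=\ln^2t$ and $\Omega_l=(l+2)\Lambda$ for $l=0,\dots,k$. Partial fractions give
\begin{equation*}
P_\Lambda(\omega)\equiv\frac{P(\omega^2)}{\prod_l(1-\omega^2/\Omega_l^2)}
=\sum_l\frac{2\Omega_l}{\Omega_l^2-\omega^2}\,N_l ,
\end{equation*}
with the real symmetric matrices
\begin{equation*}
N_l=\frac{\Omega_lP(\Omega_l^2)}{2\prod_{l'\neq l}(1-\Omega_l^2/\Omega_{l'}^2)}=O(\Lambda^{2k+1}).
\end{equation*}
We give all pointer levels zero energy. Level $p$ receives its own partner for each vector $\mathbf e$ of an orthonormal eigenbasis of each $N_l$ with eigenvalue $\nu\neq0$. For this partner we set
\begin{equation*}
\Delta_m=-\Omega_l\,\mathrm{sgn}\,\nu,\qquad\alpha_m=\sqrt{\lambda p|\nu|}\;\mathbf e .
\end{equation*}
Then \eqr{eq:filter} gives $h_p=\lambda pP_\Lambda$ exactly. Moreover $\|A_i\|^2=O(t^{-1/2}\ln^{4k+2}t)$, so the condition $\|A_i\|\leq1/M$ holds for large $t$ at any fixed $\kappa$.

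The frequencies $\Omega_l$ are not exactly dark. Let $\Theta$ be a smooth function with values in $[0,1]$ that equals one below $1/2$ and zero above $1$. The reduced dynamics depends on the gas only through $C$. We may thus replace the gas by two independent baths, with spectral densities $\Jc_<=\Theta(\omega/\Lambda)\Jc$ and $\Jc_>=\Jc-\Jc_<$. By Duhamel's formula, switching off the second bath changes the purified state by at most
\begin{equation*}
t\sum_i\|A_i\|\Big[\int\dd\omega\,(2n+1)(\Jc_>)_{ii}\Big]^{1/2}=O(t\,\ee^{-c\Lambda})
\end{equation*}
for some $c>0$. This is smaller than any power of $t$.

For $\Jc_<$ all partners are dark. Since $|\Delta_m\pm\omega|\geq\Lambda$ on its support, the bound (\ref{eq:decay}) and the bounds on the $R$ contractions are uniform in $\Lambda$. So are the constants in \apr{app:dark}. Equation (\ref{eq:rho}) therefore holds for the true gas, with $\Jc_<$ in the shifts and rates. Equation (\ref{eq:derror}) holds as well, since \eqr{eq:second} does not require darkness. Up to powers of $\ln t$ we have $\delta=O(t^{-1/2})$, $\epsilon^4t=O(1)$, and a derivative error $O(t^{1/4})$.

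\subsection{Readout}

On $[0,\Lambda]$ each factor in the denominator of $P_\Lambda$ lies between $3/4$ and $1$, and it tends to one pointwise. By dominated convergence, as $t\to\infty$,
\begin{gather*}
\Gamma_{pp'}t\to\tfrac12u(p-p')^2,\\
t\,\partial_\theta(\tilde E_{p+1}-\tilde E_p)=\lambda t\mu_P\,[1+o(1)].
\end{gather*}
The second quantity is of order $\sqrt t$, so it dominates the derivative error. We measure
\begin{equation*}
Y=\frac1{2\ii}\sum_{p=1}^{d-1}\ee^{\ii\varphi_p}\ket p\bra{p+1}+\mathrm{h.c.},
\end{equation*}
where $\varphi_p$ is the value of $(\tilde E_{p+1}-\tilde E_p)t$ at $\theta_0$. With $\rho_{pp'}(0)=1/d$, \eqr{eq:rho} gives
\begin{gather*}
|\partial_\theta\av Y|=(1-1/d)\,\ee^{-u/2}\lambda t|\mu_P|\,[1+o(1)],\\
\av{Y^2}\to\tfrac12\big[1-1/d-(1-2/d)\ee^{-2u}\big]
\end{gather*}
at $\theta_0$. Inserting these in \eqr{eq:errorprop} proves \eqr{eq:lower}.

\subsection{Approximating the best weight}

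Let $\Pi(\omega)$ project on the range of $\Jc(\omega)$. Consider the Hilbert space of real symmetric matrix functions $X=\Pi X\Pi$, with scalar product $(X,X')=\int\dd\omega\,v\,\tr(XX')$. It contains $X_P=\Jc^{1/2}P\Jc^{1/2}$ and $X_*=\Pi\,\partial_\theta n/v$, and
\begin{equation*}
\mu_P=(X_P,X_*),\quad\Sigma_P=2\pi\|X_P\|^2,\quad\|X_*\|^2=2\pi r\Rc .
\end{equation*}
Equation (\ref{eq:dense}) follows if the $X_P$ are dense.

Suppose that $X$ is orthogonal to all of them. Then all even moments of the matrix function $f=v\Jc^{1/2}X\Jc^{1/2}$ vanish. By the Cauchy-Schwarz inequality, $\ee^{c\omega}f$ is integrable for some $c>0$. The cosine transform of $f$ is thus analytic in a strip, and its Taylor series at the origin vanishes. Hence $f=0$, and so $X=0$.

\section{Upper bounds}
\label{app:upper}

\subsection{Purification}

We bound $F$ by the Fisher information of a suitable purification~\cite{Fujiwara,Escher}. First we factorize $\Kc=\gamma^{\mathsf T}\gamma$, with a real $r\times M$ matrix $\gamma(q)$ that is bounded, Lipschitz and zero at $q=0$. For $D=1$ and $M\geq2$ we use \eqr{eq:gamma1D}. Otherwise we take $\gamma=\Kc^{1/2}$. Here we use that a positive semidefinite matrix function on $\mathbb R$ with a bounded continuous second derivative has a Lipschitz square root (Theorem 5.2.3 of Ref.~\cite{Stroock}).

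For $\omega>0$ define
\begin{equation*}
G(\omega)=\kappa\sqrt{j(n+1)}\,\gamma,\qquad G(-\omega)=\kappa\sqrt{jn}\,\gamma ,
\end{equation*}
so that $G^{\mathsf T}G=S$. The scalar factors behave as $\omega^{(D-1)/2}$ near zero and decay exponentially. Hence $G$ is continuous, and both $G$ and $\dd G/\dd\omega$ are square integrable. Differentiation gives
\begin{equation}\label{eq:dG}
\partial_\theta G(\omega)=\varrho(\omega)G(-\omega),\qquad\varrho=\frac{\partial_\theta n}{2\sqrt v},
\end{equation}
where $\varrho$ is extended to a smooth, even and exponentially decaying function.

We represent the gas by the vacuum of the Fock space over $L^2(\mathbb R;\mathbb C^r)$~\cite{Araki}. Let $\phi(f)=a(f)+a^\dagger(f)$ and $f_{is}(\omega)=\ee^{\ii\omega s}G_i(\omega)$, where $G_i$ is a column of $G$. The fields $B_i(s)=\phi(f_{is})$ have the correlation functions $C$, so they reproduce the reduced dynamics.

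We may take the initial state of the probe to be pure, and write $\Psi_0$ for its product with the vacuum. In the interaction picture of the control, the evolution $U(t)$ is generated by $\sum_iA_i(s)B_i(s)$ with $\|A_i(s)\|=1$. All dependence on $\theta$ is in the fields. The $k$th Dyson term of $U\Psi_0$ has at most $k$ quanta and norm at most $(\mathrm{const}\,t)^k/\sqrt{k!}$, which justifies the manipulations below.

If $K$ is a Hermitian quadratic operator on the Fock space, then $\ee^{\ii(\theta-\theta_0)K}U\Psi_0$ also purifies the state of the probe. Hence $F\leq4\|(\partial_\theta U+\ii KU)\Psi_0\|^2$. Writing $KU=UK+[K,U]$ and using Duhamel's formula, we get
\begin{equation}\label{eq:purif}
\sqrt F\leq2\|K\Psi_0\|+2\sum_i\int_0^t\dd s\,\|\mathcal E_i(s)U(s)\Psi_0\|,
\end{equation}
where $\mathcal E_i(s)=\partial_\theta B_i(s)+\ii[K,B_i(s)]$.

\subsection{The long-time bound}

Fourier transform the one-particle space from $\omega$ to a time variable $x$. Then $f_{is}$ becomes $\hat G_i(x-s)$. Equation (\ref{eq:dG}) becomes $\partial_\theta f_{is}=\varrho f_{is}^*$, where $\varrho$ now acts by convolution with a real even kernel. Fix $b>0$ and let $1_I$ be the indicator function of $I=[-bt,(1+b)t]$. With the real symmetric kernel $k=1_I\varrho1_I$, we choose
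\begin{equation*}
K=\frac\ii2\sum_{l=1}^r\iint\dd x\,\dd x'\,k(x,x')\,\big(a_{lx}a_{lx'}-a_{lx}^\dagger a_{lx'}^\dagger\big).
\end{equation*}
Then $\ii[K,\phi(f)]=-\phi(kf^*)$. By Plancherel's theorem,
\begin{align*}
4\|K\Psi_0\|^2&=2r\iint k^2\leq2r|I|\int_{-\infty}^\infty\frac{\dd\omega}{2\pi}\,\varrho^2\\
&=(1+2b)\,r\Rc\,t .
\end{align*}

The remainder is $\mathcal E_i(s)=\phi(e)$, with
\begin{equation*}
e=(1-1_I)\,\partial_\theta f_{is}+1_I\varrho\,(1-1_I)f_{is}^* .
\end{equation*}
For $0\leq s\leq t$ this involves only the tails of $\hat G$ and $\partial_\theta\hat G$ at $|x|\geq bt$. Since $x\hat G$ and $x\,\partial_\theta\hat G$ are square integrable, $\|e\|=o(1/t)$ uniformly in $s$. Commuting $\phi(e)$ through $U(s)$ gives
\begin{align*}
\|\phi(e)U(s)\Psi_0\|&\leq\|e\|+2\sum_{i'}\int_0^t\dd s'\,|(e,f_{i's'})|\\
&\leq\|e\|\big(1+2M\sqrt{2\pi t}\,\sup_\omega\|G\|\big),
\end{align*}
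where the last step uses the Cauchy-Schwarz inequality and Plancherel's theorem. The second term of \eqr{eq:purif} is therefore $o(\sqrt t)$, uniformly over protocols and over bounded $\kappa$. Since $b$ is arbitrary, \eqr{eq:upper1} follows.

\subsection{The finite-time bound}

Now let $M=1$ and $K=0$, and write $B'(s)=\partial_\theta B(s)=a_s+a_s^\dagger$ with $a_s=a(\partial_\theta f_s)$. The commutator
\begin{equation}\label{eq:comm}
[a_s,B(s')]=\tfrac12\partial_\theta C(s-s')
\end{equation}
is real, because $\partial_\theta S$ is even. Hence $B'$ commutes with $B$ at all times, and so with $U$. With $A_H=U^\dagger AU$, we have
\begin{equation*}
F\leq4\iint_{[0,t]^2}\dd s\,\dd s'\,\av{A_H(s)B'(s)B'(s')A_H(s')},
\end{equation*}
where the average is taken in $\Psi_0$.

We split $B'(s)B'(s')$ into its vacuum average and four normally ordered terms. The vacuum average contributes
\begin{equation*}
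4\int_{-\infty}^\infty\dd\omega\,(\partial_\theta G)^2\,\Big\|\int_0^t\dd s\,\ee^{\ii\omega s}A_H(s)\Psi_0\Big\|^2 .
\end{equation*}
By Plancherel's theorem this is at most $8\pi t\sup(\partial_\theta G)^2$, which is the first term of \eqr{eq:upper2}.

By \eqr{eq:comm}, commuting $a_s$ with $U$ or $U^\dagger$ inserts one operator $A$, with total weight at most $\|\partial_\theta C\|_1/2$. Single and double commutators of annihilation operators with $A_H$ are thus bounded by $\|\partial_\theta C\|_1$ and $\|\partial_\theta C\|_1^2$. Since $a_s\Psi_0=0$, each normally ordered term is at most $\|\partial_\theta C\|_1^2$ in modulus. Together they give the second term of \eqr{eq:upper2}.

\section{Scaling in one dimension}
\label{app:scaling}

The upper bound in \eqr{eq:scaling} follows from Eqs.~(\ref{eq:upper1}) and (\ref{eq:upper2}). For the lower bound we consider three ranges of $t$.

For $t_0\leq t\leq c\kappa^{-2}$, we start in the ground state, choose a splitting $\Omega$ that is not dark, and measure the energy. The second-order excitation probability is $2\pi n(\Omega)\Jc(\Omega)t\,[1+o(1)]$ for large $t$, and the corresponding formula holds for its derivative. The higher orders of both are $O(\kappa^4t^2)$ by \apr{app:wick}. For large enough $t_0$ and small enough $c$, the Fisher information is therefore at least a constant times $\kappa^2t$.

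For $c\kappa^{-2}\leq t\leq\kappa^{-4}$, we use \eqr{eq:ramsey}, with a final rotation in place of the adjustment of $t$. This gives a constant times $\kappa^4t^2$, provided that some node has $\mu\neq0$. Such a node exists because $\Omega\mu\to4\int\dd\omega\,\Jc\,\partial_Tn>0$ along the sequence of nodes. Indeed, dominated convergence applies on $\omega<\Omega/2$. On $\omega>\Omega/2$, the ratio $\Jc/|\Omega-\omega|$ is bounded by $\sup|\dd\Jc/\dd\omega|$ and $\partial_Tn$ is exponentially small.

For $t\geq\kappa^{-4}$, we reduce the coupling to $\epsilon=t^{-1/4}$ with the pulses of \apr{app:synthesis}. Equation (\ref{eq:ramsey}), with $\epsilon$ in place of $\kappa$, then gives a constant times $t$.

\end{document}
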